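# Exact scaling at the edge of chaos of the logarithmic unimodal maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruiz and Tsallis proposed the $(z_1,z_2)$-logarithmic maps as a new universality class, with numerical Feigenbaum constants that vary with $z_2$. We determine the asymptotics of their period-doubling cascade rigorously. For $z_1$ in an open set containing all positive even integers, and for every $z_2$, both Feigenbaum constants equal those of the $z_1$-logistic map. The logarithm only multiplies the geometric scaling laws by explicit powers of the doubling index $n$. The same holds for any $z_1>1$ at which the usual renormalization picture is valid for pure powers. For $z_1=1$ and $z_2>0$ a new class does appear. There $\delta=2$, the $n$th spatial ratio is $n/z_2+O(\ln\ln n)$, and the central scales of the attractor decay factorially.

## 1. Introduction

Unimodal maps reach chaos through a cascade of period doublings. Its rates, $\delta$ in parameter space and $\alpha$ in phase space, are expected to depend only on the order of the extremum [1]. This is a theorem for even orders [2–6] and for real orders close to them [7]. A local version is known for orders slightly larger than one [8].

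Less is known when the extremum is not a smooth function of a pure power. For $C^2$ maps with a quadratic extremum, renormalization can converge arbitrarily slowly [9]. Different orders on the two sides can produce superexponential scaling [10]. Ruiz and Tsallis [11] divided the power $|x|^{z_1}$ by the $z_2$th power of a logarithm. They reported, for example, $\delta(2,1)=4.775$, $\delta(2,2)=4.89$, $\delta(1,1)=2.9$ and $\delta(1,3)=3.24$. The theorems above do not cover these maps, and we know of no earlier rigorous treatment of them.

We prove that the first two constants are in fact $4.669\ldots$ and that the last two are exactly $2$. We also find the slowly decaying corrections to scaling. The results concern the family itself: neither transversality nor closeness to a fixed point is assumed.

Section 2 constructs the cascade for all $(z_1,z_2)$. Section 3 collects the properties of renormalization that we need. The scaling laws are proved in Section 4 and summarized in Section 5.

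## 2. The logarithmic maps and their cascade

Write $r=z_1\ge1$ and $\beta=z_2\ge0$, and exclude the tent map $(r,\beta)=(1,0)$. The family is
$$
f(x)=1-\mu\varphi(|x|),\qquad \varphi(x)=\frac{x^r}{\ln^\beta(1+1/x)},\qquad 0<\mu\le 2/\varphi(1). \tag{1}
$$
The $z$-logistic maps correspond to $\beta=0$.

Put $Ng=g''/g'$ and $Sg=(Ng)'-\frac12(Ng)^2$. The condition $Sg\le0$ means that $|g'|^{-1/2}$ is convex. A *Pick function* is a holomorphic function, real on an interval, that preserves the upper half-plane. It satisfies $Sg\ge0$ on that interval, and it is concave if the interval is $(0,\infty)$. It maps the disc whose diameter is a subinterval $J$ into the disc with diameter $g(J)$. The use of these functions in period doubling goes back to Epstein [12].

Our proofs use only three properties of the homeomorphism $\varphi$ of $[0,\infty)$, so they apply to any other $\varphi$ that shares them.

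- **(P1)** $\varphi^{-1}$ extends to a univalent Pick function on $\mathbb C\setminus(-\infty,0]$. Hence $\varphi$ is convex and $S\varphi\le0$.
- **(P2)** The function $k=\varphi/\varphi'$ satisfies $k'>\theta:=k(1)/2$ on $[0,1]$.
- **(P3)** $\varphi(x)=x^r(-\ln x)^{-\beta}(1+O(|x|))$ as $x\to0$ with bounded argument.

Property (P3) is immediate. For $\rho=x\varphi'/\varphi$ and $\varepsilon=xN\varphi$ it gives, as $x\to 0$,
$$
\rho(x)=r+\frac{\beta}{\ln(1/x)}+O(x),\qquad \varepsilon(x)=r-1+O\Big(\frac1{\ln(1/x)}\Big). \tag{2}
$$

To prove (P1), write $(\ln\varphi)'=r/x+\beta/Q$, where
$$
Q(x)=x(1+x)\ln(1+1/x)=x+\frac12-\int_0^1\frac{s(1-s)}{x+s}\,ds .
$$
Thus $\operatorname{Im}(\ln\varphi)'<0$ on the upper half-plane, so $\ln\varphi$ is univalent there. Its boundary values are real on the positive axis, have imaginary part at least $\pi$ on the negative axis, and are infinite at $0$ and $\infty$. Its image meets the strip $0<\operatorname{Im}w<\pi$ and therefore contains it. Inversion and reflection give (P1).

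To prove (P2), write $\rho=r+\beta h$, where $h$ is the logarithmic mean of $1$ and $y=x/(1+x)$. Then $xh'=h(h-y)$ and $0<h-y<1/2$. Hence $\rho$ increases, and $k'=(1-x\rho'/\rho)/\rho>1/(2\rho(1))=\theta$. Note that $\theta\le1/2$.

We now describe the cascade. Let $f_0=f$ and $f_{n+1}=-f_n\circ f_n$, so that $f_n=(-1)^nf^{2^n}$. Define
$$
a_n=f_n(0),\qquad \lambda_n=\frac{a_{n+1}}{a_n},\qquad \alpha_n=\frac1{\lambda_n},\qquad t_n=\varphi(|a_n|).
$$
Write $f_n(x)=\psi_n(\varphi(|x|))$. In the coordinate $t=\varphi(|x|)$ the dynamics is $F_n=\varphi(|\psi_n|)$, and $F_{n+1}=F_n\circ F_n$.

Put $\partial=(1-\theta)\mu\,\partial/\partial\mu$, and define $v_n(t)$ by
$$
\partial F_n=tF_n'-F_n-v_nF_n' . \tag{3}
$$
The cone in part (d) below is the one that Eckmann and Epstein [13] used at the renormalization fixed point. For pure powers, Smania [14] has also derived transversality from the sign of a second derivative.

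**Lemma 1.** *There are a constant $c>0$ and intervals $W_n=(\nu_n,\hat\nu_n]$, each containing the closure of the next in its interior, such that the following hold on $W_n$.*

*(a) $a_n>0$, the map $\psi_n$ is analytic with $\psi_n'<0$ on $[0,t_n]$, and $F_n$ preserves $[0,t_n]$. We denote by $p_n$ the fixed point on the decreasing branch of $F_n$, and put $m_n=|F_n'(p_n)|$.*

*(b) $\lambda_n\to-1$ and $m_n\to0$ as $\mu\downarrow\nu_n$, while $\lambda_n=1$ at $\hat\nu_n$.*

*(c) $F_n$ is convex on $[0,t_n]$. For $n\ge1$ it is convex on $[0,p_{n-1}]\supset[0,t_n]$.*

*(d) $v_n\ge0$ and $v_n'\le-c2^n$ on $[0,t_n]$.*

*Moreover, $m_n$ increases strictly on $W_n$ and exceeds $1$ on $W_{n+1}$.*

*Proof.* Take $W_0=(0,2/\varphi(1)]$. Extend $k$ as an odd function and put $x=1-\mu t$. Then $v_0=(k(x)+\theta(1-x))/\mu$. This vanishes at $x=-1$, so (d) follows from (P2). The other statements are clear for $n=0$.

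Assume (a)–(d) at level $n$. From (3),
$$
(\partial+1)t_n=|F_n'(0)|v_n(0),\qquad (\partial+1)t_{n+1}=F_n'(t_n)\big(|F_n'(0)|v_n(0)-v_n(t_n)\big). \tag{4}
$$
Where $\lambda_n>0$, the map $F_n$ has a zero $c_n\in(p_n,t_n)$, and convexity gives $|F_n'(0)|>1$. The second expression in (4) is then positive, so $t_{n+1}$ cannot return to zero as $\mu$ increases. Hence $\{\lambda_n>0\}$ is an interval $(\nu_{n+1},\hat\nu_n]$.

At $\hat\nu_n$ we have $t_{n+1}=t_n>p_n$. Let $\hat\nu_{n+1}$ be the first parameter above $\nu_{n+1}$ at which $t_{n+1}=p_n$. This gives the last statement of (b). The other two follow because $a_{n+1}\to0$ at $\nu_{n+1}$ and $f_{n+1}'(0)=0$.

Let $\mu\in W_{n+1}$, and let $c'\in(0,p_n)$ satisfy $F_n(c')=c_n$. On $[0,c']$, the map $F_{n+1}$ is an increasing convex function of a convex function, so it is convex.

On $(c',c_n)$, the map $F_{n+1}$ increases from $0$ to $t_n>c_n$ and fixes $p_n$. Its mean slopes on both sides of $p_n$ exceed $1$. Since $(F_{n+1}')^{-1/2}$ is convex there, $m_n>1$. Therefore
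$$
F_{n+1}''(p_n)=m_n(m_n-1)F_n''(p_n)\ge0 .
$$
Convexity of $(F_{n+1}')^{-1/2}$ propagates this sign to $(c',p_n]$, which proves (c). It follows that $F_{n+1}(t)\le t$ on $[c',p_n]$, so $[0,t_{n+1}]$ is invariant. Together with $\psi_{n+1}=-\psi_n\circ F_n$, this proves (a).

On $[0,p_n]$ the function $\gamma=1/|F_n'|$ is nondecreasing and less than $1$, and $F_n(t)\ge t$. The chain rule gives
$$
v_{n+1}=v_n-\gamma\,v_n\circ F_n,\qquad v_{n+1}'=v_n'+v_n'\circ F_n-\gamma'\,v_n\circ F_n ,
$$
and (d) follows. Finally, (3) yields
$$
\partial m_n=\frac{F_n''(p_n)v_n(p_n)}{1+m_n}-m_nv_n'(p_n)\ge c2^nm_n. \tag{5}
$$
∎

There is therefore a unique $\mu_n\in W_n$ with $m_n=1$. It is the parameter at which the cycle of period $2^n$ doubles. The ratio studied in [11] is
$$
\delta_n=\frac{\mu_n-\mu_{n-1}}{\mu_{n+1}-\mu_n}.
$$

## 3. General properties of the renormalized maps

We first control the shape of $f_n$. Put $u_n(y)=\psi_n^{-1}(a_ny)/t_n$, so that $u_n(1)=0$ and $u_n(-\lambda_n)=1$. Let $g_a$ be the inverse of $x\mapsto\varphi(ax)/\varphi(a)$. Then
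$$
u_{n+1}(y)=\tau_n^{-1}\,u_n\big(g_{a_n}(u_n(-\lambda_ny))\big),\qquad \tau_n=\frac{\varphi(\lambda_na_n)}{\varphi(a_n)}. \tag{6}
$$
Write $\mathbb C_b=(\mathbb C\setminus\mathbb R)\cup(-b,b)$.

**Lemma 2.** *Let $n\ge1$ and $\mu\in W_n$. Then $\tau_{n-1}\le1/2$, the map $-u_n$ is a univalent Pick function on $\mathbb C_{\alpha_{n-1}}$, and*
$$
|Nu_n|\le\varepsilon(a_n)\quad\text{on }[-1,1]. \tag{7}
$$

*Proof.* Convexity gives $F_{n-1}(t)\le t_{n-1}-t$ on the decreasing branch. Hence $t_n\le p_{n-1}\le t_{n-1}/2$.

The extension follows by induction from (6) and (P1), starting from the affine map $u_0$. Indeed, (6) gives $u_n(-\alpha_{n-1}+0)=c_{n-1}/t_n<1/\tau_{n-1}$. Thus $g_{a_n}(u_n(-\lambda_ny))\in(0,\alpha_{n-1})$ for real $|y|<\alpha_n$, so the next composition is defined.

For $|y|\le1$ we have $t_nu_n(y)\in[0,p_{n-1}]$ and $F_n(t_nu_n(y))=\varphi(a_n|y|)$. Apply $N$ at $y=\pm1$. Convexity of $F_n$ gives $Nu_n(1)\le\varepsilon(a_n)$ and $Nu_n(-1)\ge-\varepsilon(a_n)$. Since $Su_n\ge0$, the function $Nu_n$ is nondecreasing, and (7) follows. ∎

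In particular, $a_n$ decays at least exponentially. Also $m_n\le|F_n'(0)|=\rho(a_n)/|u_n'(1)|$ is bounded, so (5) gives $|W_{n+1}|=O(2^{-n})$. The intervals $W_n$ therefore shrink to one point $\mu_c$, the edge of chaos, and $\mu_n\uparrow\mu_c$. By (4) and Lemma 1(d), with a new constant $c>0$,
$$
\frac{d\ln a_n}{d\mu}\Big|_{\mu_c}\ge c2^n\qquad\text{for large }n. \tag{8}
$$

Now differentiate (6) at $y=1$, and note that the mean of $|u_n'|$ on $[-\lambda_n,1]$ is $1/(1+\lambda_n)$. With $b_n=\ln(1+\lambda_n)$ and supremum norms, we obtain
$$
b_{n+1}=2b_n+\ln\frac{\tau_n}{\lambda_n}+\ln\rho(a_n)+O\big(\|Nu_n\|+\|Nu_{n+1}\|\big). \tag{9}
$$
On $W_{n+2}$ this bounds $\tau_n/\lambda_n$ from below. If $r>1$, it follows that $\lambda_n$ is bounded away from zero there.

To pass from phase space to parameter space we use a nonautonomous version of Poincaré's linearization.

**Lemma 3.** *Let $\Phi_n$, $n\ge n_0$, be holomorphic maps from a ball about $0$ in a complex Banach space into that space. Suppose that they fix $0$ and converge uniformly to a bounded map $\Phi$. Suppose that $A=D\Phi(0)$ has an algebraically simple eigenvalue $\delta>1$, with eigenfunctional $\pi$, and that its remaining spectrum lies in the closed unit disc.*

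*Let $Z_{n_0}(\mu)$ be holomorphic near $\mu_c$ and vanish there. Put $Z_{n+1}=\Phi_n(Z_n)$, $V_n=Z_n'(\mu_c)$ and $\ell_n=\pi(V_n)$, and assume that $\|V_n\|\ge c2^n$.*

*Then $\|V_n\|\asymp|\ell_n|$ for large $n$, and $\ell_{n+1}/\ell_n\to\delta$. The maps $\Gamma_n(s)=Z_n(\mu_c+s/\ell_n)$ converge uniformly near $0$ to the unique holomorphic germ with $\Gamma(0)=0$, $\pi\Gamma'(0)=1$ and $\Phi(\Gamma(s))=\Gamma(\delta s)$.*

*Proof.* By Cauchy's estimates, $A_n=D\Phi_n(0)\to A$. Choose a norm in which $A$ has norm less than $\min(\delta,2)$ on $\ker\pi$. Consider the cone of vectors whose component along the eigenvector dominates their component in $\ker\pi$. For large $n$, the map $A_n$ preserves this cone and uniformly contracts directions in it.

If $V_n$ stayed outside the cone, it would grow more slowly than $2^n$. So it enters the cone, $V_n/\ell_n$ tends to the eigenvector, and the first two claims follow.

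Any two orbits in the cone have exponentially close directions, and hence comparable growth. Every vector is a difference of two cone vectors of comparable norm. After increasing $n_0$, we get $\|A_{n-1}\cdots A_j\|\le C|\ell_n/\ell_j|$.

Put $h=\mu-\mu_c$. We have $Z_{j+1}=A_jZ_j+O(\|Z_j\|^2)$. As long as $\|Z_j\|\le2\|hV_j\|$ for $j<n$,
$$
\|Z_n-hV_n\|\le C\sum_{j\le n}|\ell_n/\ell_j|\,|h\ell_j|^2\le C'|h\ell_n|^2 .
$$
By induction, $\Gamma_n(s)=sV_n/\ell_n+O(s^2)$ on a fixed disc.

Finally, compare Taylor coefficients in $\Gamma_{n+1}(s\ell_{n+1}/\ell_n)=\Phi_n(\Gamma_n(s))$. The coefficient of order $i\ge2$ obeys an affine recursion. Its linear part tends to the contraction $\delta^{-i}A$, and its inhomogeneous term involves only lower coefficients. By induction on $i$, all coefficients converge to uniquely determined limits. ∎

It remains to say what is meant by universality for pure powers. For $\varphi=x^r$ with $r>1$, equation (6) becomes the doubling operator
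$$
R_ru(y)=\lambda^{-r}u\big(u(-\lambda y)^{1/r}\big),\qquad u(1)=0,\quad u(-\lambda)=1 .
$$
An *$r$-tower* is a two-sided sequence $u_{n+1}=R_ru_n$, with $\lambda_n>0$ and $u_n(\lambda_n)\ge\lambda_n^r$, that satisfies the conclusions of Lemma 2 for $\varphi=x^r$. By (9) and Koebe's theorem, the towers form a compact set when $r$ ranges over a compact subset of $(1,\infty)$.

The same bounds apply to (1) for every $r>1$ and every $\beta$. If $n,K\to\infty$ and $\mu\in W_{n+K}$, then the sequences $(u_{n+j})_j$ subconverge to an $r$-tower.

Suppose that $u_*$ is a constant tower, with $\lambda=1/\alpha$. Its functional equation gives $u_*(-1)^{1/r}<\alpha$. Let $\Delta$ be a disc about $0$ whose radius lies between these two numbers. By the disc property of Pick functions, both $y\mapsto-\lambda y$ and $y\mapsto u_*(-\lambda y)^{1/r}$ map $\Delta$ compactly into itself.

Let $\mathcal B$ be the space of functions that are holomorphic on $\Delta$, continuous on its closure and zero at $1$. Then $R_ru$ is holomorphic in $(r,u)$ for $u$ near $u_*$ in $\mathcal B$, and $DR_r(u_*)$ is compact.

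The nonzero spectrum of this operator is the usual one. Indeed, thin hyperbolic neighbourhoods of $[-\lambda,1]$ in $\Delta$ are also admissible domains. Restriction to such a domain, from $\mathcal B$ or from the usual spaces of maps $u^{-1}(|x|^r)$, is injective with dense range and intertwines the compact derivatives.

**Definition.** An exponent $r>1$ is *regular* if there is only one $r$-tower, necessarily a fixed point $u_*(r)$, and $DR_r(u_*)$ has only one eigenvalue of modulus at least $1$, an algebraically simple eigenvalue $\delta(r)>1$. We write $\alpha(r)$ for the spatial constant of $u_*(r)$.

Every positive even integer is regular, by three known results:

- Deep renormalizations of a compact family of infinitely renormalizable Epstein maps are polynomial-like, with a uniform modulus [3].
- Under period-doubling renormalization such maps converge uniformly to the fixed point [4,6]. Hence there is only one tower.
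- The fixed point is hyperbolic, with one unstable direction [5,7].

Regularity is an open condition, as in [7]. A hyperbolic fixed point persists and depends analytically on $r$. By compactness, the towers of nearby exponents stay close to it, and hyperbolicity forces them to equal it. In particular, $\alpha(r)$ and $\delta(r)$ are analytic on the set of regular exponents.

## 4. Analytical results

Unless another parameter is indicated, $a_n,\lambda_n,\alpha_n,u_n$ are now evaluated at $\mu_c$. Put $L_n=\ln(1/a_n)$, so that $L_n\ge cn$. We begin with the line $z_1=1$.

**Theorem 1.** *Let $z_1=1$ and $z_2=\beta>0$. Then $\delta_n\to2$, and*
$$
\alpha_n=\frac n\beta+O(\ln\ln n),\qquad a_n=\frac{\beta^n}{n!}\,e^{O(\ln n\,\ln\ln n)}, \tag{10}
$$
$$
\mu_c-\mu_n=2^{-n}\exp\Big(-(1+o(1))\frac{n}{2\ln n}\Big). \tag{11}
$$

*Proof. Step 1: leading order.* Let $w_n=\ln\alpha_n=L_{n+1}-L_n$. By (P3), equation (9) reads
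$$
b_{n+1}=2b_n-\beta\ln\Big(1+\frac{w_n}{L_n}\Big)+\frac\beta{L_n}+O\big(L_n^{-2}+\|Nu_n\|+\|Nu_{n+1}\|\big). \tag{12}
$$
By (2) and (7), the error is $O(1/L_n)$. If $\limsup b_n=B>0$, a subsequence of $b_{n+1}$ would tend to $2B$, which is impossible. Hence $b_n\to0$, and then $w_n/L_n\to0$.

Put $y_n=b_nL_n/(\beta\ln L_n)$. Then
$$
(1+o(1))\,y_{n+1}=2y_n-(1+o(1))\frac{w_n}{\ln L_n},\qquad w_n=(1+o(1))\ln L_n-\ln y_n .
$$
Fix $0<\kappa<1$ and take $n$ large. If $y_n\ge1+\kappa$, then $y_{n+1}\ge(1+\kappa/3)y_n$. This persists and makes $b_n$ unbounded. If $y_n\le1-\kappa$, then $y_{n+1}\le y_n-\kappa/2$. This persists and makes $b_n$ negative.

Therefore $y_n\to1$ and $L_{n+1}-L_n\sim\ln L_n$. Summation gives $L_n/\ln L_n\sim n$, and so
$$
\lambda_n\sim\beta/n,\qquad w_n\sim\ln n,\qquad L_n\sim n\ln n .
$$

*Step 2: one complex renormalization step.* From now on, norms are taken on $|y|<2$. Consider complex data
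$$
\lambda=\lambda_n(1+\xi),\qquad a=a_ne^\zeta,\qquad |\xi|<\tfrac34,\quad|\zeta|<2,
$$
together with a small holomorphic function $\eta$. They determine $u$ through $Nu=\eta$, $u(1)=0$ and $u(-\lambda)=1$.

Formula (6) produces a function $\tilde u$. Its inner map $Y(y)=g_a(u(-\lambda y))$ satisfies $Y=1+O(1/n)$ and $Y'=O(1/n)$. Also $Ng_a=O(1/L_n)$ near $1$. The chain rule gives
$$
N\tilde u=-\lambda\,\eta(-\lambda y)+\eta(Y)Y'-\lambda u'(-\lambda y)\,Ng_a(u(-\lambda y)),
$$
and hence
$$
\|N\tilde u\|\le\frac Cn\Big(\|\eta\|+\frac1{L_n}\Big). \tag{13}
$$
Since $u_n$ is univalent on $|y|<\alpha_{n-1}$, Koebe's theorem gives $\|Nu_n\|=O(1/n)$. Two applications of (13) improve this to $O(1/(n^2\ln n))$.

Now take $\eta=Nu_n+\chi/n^2$ with $\|\chi\|<1$. Then $\tilde u$ is nearly affine, with $\tilde u(1)=0$ and $\tilde u'(1)=-1+O(1/n)$. The equation $\tilde u(-\tilde\lambda)=1$ thus determines $\tilde\lambda$ holomorphically. The derivation of (12) applies to these data and gives, uniformly,
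$$
\tilde\lambda=2\lambda-\frac{\beta\,(w_n-1-\ln(1+\xi))}{L_n}+O(n^{-2}). \tag{14}
$$

*Step 3: the spatial ratios.* Put $d_n=\lambda_{n+1}-\lambda_n$, and subtract two consecutive instances of (14) at $\mu_c$. Since $|w_{n+1}-w_n|\le Cn|d_n|$, we find
$$
d_{n+1}=\big(2+O(1/\ln n)\big)d_n+O(n^{-2}).
$$
As $d_n$ is bounded, backward iteration gives $d_n=O(n^{-2})$. Equation (14) then says that
$$
L_n=G(\alpha_n)+O(\ln n),\qquad G(x)=\beta x(\ln x-1).
$$
Hence $X_n=G^{-1}(L_n)$ equals $\alpha_n+O(1)$. Moreover,
$$
G(X_{n+1})-G(X_n)=w_n=\ln X_n+O(1/n).
$$
Because $G'(x)=\beta\ln x$, this gives $X_{n+1}-X_n=1/\beta+O(1/(n\ln n))$. Summation and Stirling's formula prove (10).

*Step 4: the parameters.* In the coordinates $(\xi,\chi,\zeta)$, Step 2 defines holomorphic maps $\Phi_n$ from level $n$ to level $n+1$ that fix the origin. By (13) and (14),
$$
\tilde\xi=2\xi+\omega_n\ln(1+\xi)+O(1/n),\qquad \tilde\chi=O(1/\ln n),\qquad\tilde\zeta=\zeta+\ln(1+\xi),
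$$
where $\omega_n=\beta/(\lambda_nL_n)\sim1/\ln n$. By (8), Lemma 3 applies, with $\delta=2$, $\pi=\xi$ and
$$
\Gamma(s)=\Big(s,\;0,\;\sum_{j\ge1}\ln(1+2^{-j}s)\Big).
$$
Applying a fixed number of the maps $\Phi_j$ extends the convergence to $|s|\le1.1$.

For real $s$ in this range and large $n$, the parameter $\mu_c+s/\ell_n$ lies in $W_n$. Indeed, one can leave $W_{j+1}$ only through $\lambda_j=0$ or $\lambda_{j+1}=1$, and our bounds exclude both for $j<n$.

The rescaled map $f_n(a_nx)/a_n$ has its fixed point near $1/2$. There the derivative of $\varphi(ax)/\varphi(a)$ is $1+O(1/L_n)$, while $1/|u'|=1+\lambda+O(n^{-2})$. Since $1/L_n=o(\lambda_n)$,
$$
m_n(\mu_c+s/\ell_n)=1+\lambda_n\,(1+s+o(1)).
$$
It follows that $\mu_c-\mu_n\sim1/\ell_n$, and so $\delta_n\to2$. Finally, Cauchy's estimates give $\ell_{n+1}/\ell_n=2+\omega_n+O(1/n)$. Taking the product proves (11). ∎

For $z_1>1$ the logarithm has a much weaker effect. It acts as a marginal variable, in the sense familiar from critical phenomena [15].

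**Theorem 2.** *Let $z_1=r$ be regular, as is the case for every $r$ sufficiently close to a positive even integer. Let $z_2=\beta\ge0$ be arbitrary. Write $\alpha,\delta$ for $\alpha(r),\delta(r)$, and $\alpha',\delta'$ for their derivatives in $r$. Then $u_n\to u_*(r)$, $\delta_n\to\delta$, and*
$$
\alpha_n=\alpha+\frac{\beta\alpha'}{n\ln\alpha}+O\Big(\frac{\ln n}{n^2}\Big). \tag{15}
$$
*There are constants $C_1,C_2>0$ such that*
$$
a_n\sim C_1\,\alpha^{-n}\,n^{-\beta\alpha'/(\alpha\ln\alpha)},\qquad 
\mu_c-\mu_n\sim C_2\,\delta^{-n}\,n^{-\beta\delta'/(\delta\ln\alpha)}. \tag{16}
$$

*Proof. Step 1: the running exponent.* Uniqueness of the tower gives $u_n\to u_*(r)$ in $\mathcal B$. Put $r_n=r+\beta/L_n$. For $a=a_ne^\zeta$ with $|\zeta|<1$, property (P3) gives
$$
\frac{\varphi(ax)}{\varphi(a)}=x^{r_n}\big(1+O(n^{-2})\big),
$$
locally uniformly in the right half-plane. Thus (6) differs from $R_{r_n}$ by $O(n^{-2})$ on a fixed ball about $u_*(r)$.

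Since $r_{n+1}-r_n=O(n^{-2})$, the errors $E_n=u_n-u_*(r_n)$ satisfy
$$
E_{n+1}=DR_r(u_*)E_n+o(\|E_n\|)+O(n^{-2}),\qquad E_n\to0 .
$$
Sum the stable component forward and the unstable component backward. For some $\kappa<1$ this gives
$$
\|E_n\|\le C\kappa^{n-n_0}+C\sum_{j\ge n_0}\kappa^{|n-j|}\big(o(1)\|E_j\|+j^{-2}\big),
$$
and hence $E_n=O(n^{-2})$. Therefore $\alpha_n=\alpha(r_n)+O(n^{-2})$. It follows that $L_n=n\ln\alpha+O(\ln n)$ and
$$
r_n=r+\frac{\beta}{n\ln\alpha}+O\Big(\frac{\ln n}{n^2}\Big). \tag{17}
$$
This proves (15). The error is summable, so the first formula in (16) follows.

*Step 2: growth in the parameter.* Use the coordinates
$$
Z_n(\mu)=\big(u_n(\mu)-u_n,\ \ln(a_n(\mu)/a_n)\big).
$$
The one-step maps $\Phi_n$ converge uniformly on a ball, and $D\Phi_n(0)=A(r_n)+O(n^{-2})$. Here $A(r)$ is analytic in $r$ and triangular, with diagonal blocks $DR_r(u_*(r))$ and $1$. By (8), Lemma 3 applies.

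Choose real eigenfunctionals $\pi_r$ that depend analytically on $r$, with the sign that makes $\ell_n>0$. Then
$$
\pi_{r_{n+1}}(V_{n+1})=\big(\delta(r_n)+O(n^{-2})\big)\pi_{r_n}(V_n),\qquad \pi_{r_n}(V_n)\sim\ell_n .
$$
By (17),
$$
\ell_n\sim C\,\delta^n\,n^{\beta\delta'/(\delta\ln\alpha)}. \tag{18}
$$

*Step 3: the bifurcation values.* Let $\Gamma_u$ be the first component of $\Gamma$. Since $\Gamma_u'(0)\neq0$, we can fix a small $s_0>0$ with $\Gamma_u(-s_0)\neq0$.

There is a $K$ such that $\mu_c-s_0/\ell_n\notin W_{n+K}$ for all large $n$. Otherwise $u_*+\Gamma_u(-s_0)$ would belong to an $r$-tower. Therefore
$$
s_n:=\ell_n(\mu_{n+K}-\mu_c)\in(-s_0,0).
$$
We show that $s_n$ has a nonzero limit.

At the parameter $\mu_c+s/\ell_n$, the rescaled maps $f_n(a_nx)/a_n$ converge in $C^1$, uniformly in $s$, to
$$
f^s(x)=(u_*+\Gamma_u(s))^{-1}(|x|^r).
$$
For $s\in[s_n,0]$ they have a cycle of period $2^K$ with multiplier $-m_{n+K}\le-1$. This inequality keeps the cycle away from $0$. It also lets us apply the implicit function theorem to the cycle with uniform bounds.

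Put $s_*=\liminf s_n$. Along a subsequence, these cycles converge to a curve of cycles of $f^s$, $s\in[s_*,0]$. Its multiplier $-M(s)$ is at most $-1$, so $M$ is analytic. Moreover $M$ is nondecreasing and $M(s_*)=1$. The mean-slope argument of Lemma 1, applied to the fixed point, gives $M(0)>1$. Hence $s_*<0$, and analyticity gives $M>1$ on $(s_*,0]$.

For every large $n$, the implicit function theorem continues this curve to cycles of the rescaled maps. At $s=0$ they are the cycles that define $m_{n+K}$, because $u_n\to u_*$. By uniqueness of continuation, the same holds on $[\max(s_n,s_*),0]$. There $m_{n+K}=M+o(1)$ uniformly, so $\limsup s_n\le s_*$.

Thus $\mu_c-\mu_{n+K}\sim|s_*|/\ell_n$. Together with (18), this proves the second formula in (16), and hence $\delta_n\to\delta$. ∎

Three remarks relate these theorems to the discussion in [11].

First, the values tabulated there for $z_1=2$ and $z_2=1,1.5,2,2.5$ exceed $4.669$ by about $0.11\,z_2$. A finite-$n$ shift proportional to $z_2$ is what the running exponent (17) leads one to expect. For $z_1=1$ the local expansion rate is $2+(1+o(1))/\ln n$, which approaches its limit far more slowly still.

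Second, $z_2$ does survive as a metric invariant. Both $a_n$ and $\mu_ct_n=|f^{2^n+1}(0)-f(0)|$ are distances along the critical orbit, and $t_n/a_n^{z_1}\sim L_n^{-z_2}$. A bi-Lipschitz conjugacy changes these distances only by bounded factors. Hence two maps at the edge of chaos with equal $z_1$ and different $z_2$ are never bi-Lipschitz conjugate.

Third, consider the sensitivity of the critical orbit at the times $T=2^n-1$:
$$
|(f^T)'(1)|=\frac{a_n}{\mu_c\,t_n\,|u_n'(1)|}.
$$
For regular $z_1$ this equals $T^{(z_1-1)\log_2\alpha(z_1)+o(1)}$, with the exponent known for the $z_1$-logistic map [16]. For $z_1=1$ it is asymptotic to $(n\ln n)^{z_2}/\mu_c$. It then diverges more slowly than any power of $T$, so no $q$-exponential describes it.

## 5. Conclusions

We have obtained the following.

(i) Every logarithmic family has a monotone period-doubling cascade, accumulating at a single parameter $\mu_c$. For every $z_1>1$, all limits of its renormalizations at $\mu_c$ have a pure-power extremum of order $z_1$.

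(ii) For $z_1$ equal or close to a positive even integer, $\delta(z_1,z_2)=\delta(z_1,0)$ and $\alpha(z_1,z_2)=\alpha(z_1,0)$ for all $z_2$. These maps do not form a new class in Feigenbaum's sense. The parameter $z_2$ enters through the corrections (15) and (16).

(iii) The line $z_1=1$, $z_2>0$ is a new class. It has $\delta=2$, the linear law $\alpha_n\sim n/z_2$, and factorially decaying scales.

(iv) For the remaining $z_1>1$, the conclusion of (ii) is conditional on regularity. This is the classical renormalization conjecture for pure powers, it does not involve $z_2$, and we have not proved it. We make no claim about the ensemble-averaged $q$-indices or the $q$-Gaussian fits of [11].
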